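\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\est}{est}

\title{Estranged facets: sharp asymptotics and concentration for Gaussian polytopes, and von Stengel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leroux and Rademacher showed that the convex hull of $2d$ Gaussian points in $\RR^d$ has $C_0^{d+o(d)}$ pairs of estranged (vertex-disjoint) facets in expectation, where $C_0\approx1.7696$. We find the expectation for $n$ points up to a factor $1+o(1)$, uniformly over all $n\ge2d$ as $d\to\infty$. Over the same range we prove that the number of pairs, divided by its expectation, tends to $1$ in probability. Finally, we disprove von Stengel's conjecture that a simplicial $d$-polytope with $2d$ vertices has at most $2^{d-1}$ estranged pairs: it can have $(1+\sqrt2)^{d-o(d)}$.
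\end{abstract}

\section{Introduction}

A \emph{Gaussian polytope} is the convex hull of independent standard Gaussian vectors $X_1,\dots,X_n\in\RR^d$. It is almost surely simplicial, and we identify a facet with the set of indices of its $d$ vertices. Two facets are \emph{estranged} when these sets are disjoint. Polarity turns estranged pairs into inner diagonals of a simple polytope \cite{BK}. They also arise in the study of bimatrix games \cite{BVV,vS}.

Let $N$ be the number of unordered estranged pairs of a Gaussian polytope. It vanishes unless $n\ge2d$. We study, in high dimension, the mean of $N$, its typical value, and the largest value that the count can take on an arbitrary simplicial polytope with $2d$ vertices.

\subsection{Previous work and our contributions}

\paragraph{Expected number of estranged pairs.}
An upper bound on $\EE N$ for fixed $d$ appears in \cite{BVV}. The closest work to ours is that of Leroux and Rademacher \cite{LR}, who proved that $\EE N=C_0^{d+o(d)}$ when $n=2d$. Theorem~\ref{thm:mean} covers every $n\ge2d$, with no assumption on the growth of $n$, and replaces the factor $e^{o(d)}$ by $1+o(1)$. For $n=2d$ it gives
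\[
\EE N\sim A_0\,d^{-1/2}C_0^d,\qquad A_0\approx0.60 .
\]
We start, as \cite{LR} do, from an integral over pairs of hyperplanes. We then show that its exponent has exactly one critical point, which is nondegenerate.

\paragraph{Concentration.}
Variance bounds and limit theorems for face numbers of Gaussian polytopes are known in fixed dimension \cite{BV,HR}. The high-dimensional facet counts in \cite{BLR,LR} are expectations, and an exponentially large mean does not even imply that an estranged pair usually exists. Theorem~\ref{thm:lln} shows that $N/\EE N\to1$ in $L^1$, again uniformly over $n\ge2d$.

The proof is a second moment argument with the Rice formula, in the spirit of Subag's work on spin glasses \cite{Subag}. Its main geometric input is that, among planar wedges of given angle and Gaussian measure, the symmetric one has the largest Gaussian perimeter. Correlations between determinants are handled by the eigenvalue multiplicity argument of Sarnak--Xue \cite{SX} and Gowers \cite{Gowers}.

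\paragraph{Maximum number of estranged pairs.}
One motivation for \cite{LR} was the following conjecture, recorded there as open.

\begin{conjecture}[von Stengel \cite{vS}]\label{conj}
No simplicial $d$-polytope with $2d$ vertices has more estranged pairs than the cross-polytope, which has $2^{d-1}$.
\end{conjecture}

By Gale duality this is the case of two parts in Hell's conjectured upper bound on the number of Birch partitions \cite{Hell}. It holds for $d\le5$, by the known bounds on numbers of Nash equilibria \cite{ITS}. Theorem~\ref{thm:max} shows that it fails for all $d\ge121$. More precisely, the maximum has the same exponential growth rate as the maximum number of equilibria of a nondegenerate $d\times d$ game. By von Stengel's own construction of games \cite{vS}, this rate is at least $1+\sqrt2$. We do not determine its exact value.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the Rice formula. Section~\ref{sec:mean} computes the expectation, and Section~\ref{sec:lln} proves concentration. Section~\ref{sec:max}, which can be read on its own, disproves Conjecture~\ref{conj}.

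\section{Preliminaries}\label{sec:prelim}

Throughout, $d\to\infty$ and $n=n(d)\ge2d$ is arbitrary. A limit that holds for every such sequence is uniform in $n$, and we pass to subsequences freely. The letters $c,C$ denote positive absolute constants that may change from line to line. Put
\[
\alpha=\frac nd,\quad \delta=\frac dn,\quad (p_0,p_1,p_2)=(1-2\delta,\delta,\delta),\quad M=\frac{n!}{d!^2(n-2d)!}.
\]

Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\lambda=\phi/\Phi$. A standard Gaussian conditioned to be less than $t$ has mean $-\lambda(t)$ and variance
\[
V(t)=1-\lambda(t)(t+\lambda(t))=1+\lambda'(t).
\]
We have $0<V<1$ and $V'>0$ \cite{Sampford}. Also $V(0)=1-2/\pi<1/2$ and $V(\infty)=1$.

Let $\omega_k$ be the area of $S^{k-1}$. The inner product of two independent uniform points of $S^{k-1}$ has density $q_k(w)=c_k(1-w^2)^{(k-3)/2}$, with $c_k\sim\sqrt{k/2\pi}$. The mean absolute determinant of a $k\times k$ standard Gaussian matrix is $D_k=\prod_{j\le k}\EE\chi_j$, and
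\begin{equation}\label{eq:omega}
\omega_{k+1}D_k=2(2\pi)^{k/2}.
\end{equation}

Let $G$ be an $n\times k$ standard Gaussian matrix and $E\subseteq\RR^n$ a subspace of dimension $l\le k$. Let $J_G(E)$ be the volume spanned by the images under $G^T$ of an orthonormal basis of $E$, divided by its mean. It is a product of independent factors $\chi_j/\EE\chi_j$, $k-l<j\le k$. So each fixed moment is $k^{O(1)}$, and
\begin{equation}\label{eq:J}
\EE J_G(E)^2=\prod_{j=k-l+1}^k\Bigl(1+\frac1{2j}+O(j^{-2})\Bigr)\le C\sqrt k .
\end{equation}
A subscript $S$ selects the rows of a matrix indexed by $S$, and $\vol$ is the volume spanned by the columns. If $|S|=d$ and $A$ is $n\times(d-k)$, then
\begin{equation}\label{eq:split}
|\det[A,G]_S|=\vol(A_S)\,D_k\,J_G(\RR^S\cap A^\perp),
\end{equation}
where the right side is read as $0$ if $\vol(A_S)=0$.

\begin{proposition}[Rice formula]\label{prop:rice}
Let $X_i=(a_i,g_i)$, with $a_i\in\RR^k$ fixed and $g_i\in\RR^{d-k}$ independent standard Gaussian vectors. Let $S_1,\dots,S_r$ be $d$-sets of indices. For $h=(\eta_j,y_j,u_j)_{j\le r}\in(S^{d-k-1}\times\RR\times\RR^k)^r$ with linearly independent $\eta_j$, put
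\[
Z_h=(\eta_j\cdot g_i-y_j-u_j\cdot a_i)_{j\le r,\ i\in S_j}.
\]
Let $\Delta(S_j)$ be the absolute determinant with rows $(1,a_i,g_i|\eta_j^\perp)$, $i\in S_j$, where the bar denotes orthogonal projection. For every measurable $F\ge0$,
\[
\EE\sum_hF(h,X)=\int f_{Z_h}(0)\,\EE\Bigl[F(h,X)\prod_j\Delta(S_j)\Bigm|Z_h=0\Bigr]dh .
\]
Here $f_{Z_h}$ is the density of $Z_h$, and the sum is over the solutions of $Z_h=0$ with all $\Delta(S_j)\ne0$.
\end{proposition}

See \cite[Theorems 6.2 and 6.4]{AW}. General measurable weights are allowed because both sides are measures on a finite-dimensional space. For $k=0$ and disjoint sets, this is the affine Blaschke--Petkantschin formula.

\section{Expected number of estranged pairs}\label{sec:mean}

For $w\in(-1,1)$ put $\sigma=\sqrt{1-w^2}$ and $\kappa=\sqrt{(1-w)/(1+w)}$. Take unit vectors $\eta_1,\eta_2\in\RR^2$ with inner product $w$ and a standard Gaussian $b\in\RR^2$. Let $\Sigma_w$ and $\varphi_w$ be the covariance and density of $\xi=(\eta_1\cdot b,\eta_2\cdot b)$. For $y\in\RR^2$ and $j=1,2$ define
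\[
\psi_0(y,w)=\PP(\xi_1<y_1,\xi_2<y_2),\quad \psi_j=\partial_j\psi_0=\phi(y_j)\Phi(t_j),\quad t_j=\frac{y_{3-j}-wy_j}{\sigma}.
\]
Differentiation gives
\begin{equation}\label{eq:der}
\partial_w\psi_0=\partial_1\partial_2\psi_0=\varphi_w=\psi_j\lambda(t_j)/\sigma,\qquad \partial_j\psi_j=-y_j\psi_j-w\varphi_w .
\end{equation}
Let $\nu_0(y,w)$ be the law of $b$ conditioned on the wedge $\{\xi_1<y_1,\xi_2<y_2\}$, and $\nu_j(y,w)$ its law conditioned on the boundary ray where $\xi_j=y_j$. Under $\nu_j$, the coordinate $\zeta$ along the ray is a standard Gaussian conditioned to be less than $t_j$. Finally, set
\[
L(y,w)=\log\bigl(\sigma\,\psi_1\psi_2\,\psi_0^{\alpha-2}\bigr).
\]

\begin{theorem}\label{thm:mean}
For each $\alpha\ge2$, the function $L$ has a unique maximizer $(\rho,\rho,w_*)$. It is the only solution with $y_1=y_2=\rho$ of
\begin{equation}\label{eq:crit}
\rho=\kappa\lambda(\kappa\rho)+(\alpha-2)\psi_1/\psi_0,\qquad (1-w)V(\kappa\rho)=1 .
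\end{equation}
Let $L_*$ be the maximum and $-H$ the Hessian there. Then $H$ is positive definite and, uniformly over $n\ge2d$ as $d\to\infty$,
\[
\EE N\sim\frac{n!}{d!^2(n-2d)!}\cdot\frac{2\,(2\pi e^{L_*})^d}{(1-w_*)(1-w_*^2)^{3/2}\sqrt{\det H}} .
\]
\end{theorem}

For $\alpha=2$ one finds $w_*\approx-0.571$, and $8\pi e^{L_*}$ is the constant $C_0$ of \cite{LR}. We begin with the assertions about $L$.

\begin{lemma}\label{lem:unique}
$L$ has exactly one critical point. It is a nondegenerate global maximum, and it is determined by \eqref{eq:crit}.
\end{lemma}

\begin{proof}
A maximum exists because $L\le\log\sigma-|y|^2/2$. By Pr\'ekopa's theorem $\psi_0$ is logconcave in $y$. So $L(\cdot,w)$ is symmetric and has Hessian at most $-I$, and every critical point has the form $(\rho,\rho,w)$. Put $t=\kappa\rho$ and
\[
e_1=\rho-\kappa\lambda(t)-(\alpha-2)\psi_1/\psi_0,\qquad e_2=(1-w)V(t)-1 .
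\]
By \eqref{eq:der}, the function $L(\rho,\rho,w)$ satisfies $\partial_\rho L=-2e_1$ and $\sigma^2\partial_wL=e_2-\sigma\lambda(t)e_1$. This gives \eqref{eq:crit}.

The set $e_2=0$ is the regular curve
\[
\kappa=(2V(t)-1)^{-1/2},\qquad\rho=t\sqrt{2V(t)-1},
\]
where $t$ ranges over the half-line on which $V(t)>1/2$. In particular $t>0$. Along this curve $\rho$ has positive derivative, while $\kappa$ and $\lambda(t)$ decrease. Moreover
\[
\frac{\psi_0}{\psi_1}=2\int_0^\infty e^{\rho s-s^2/2}\,\frac{\Phi(t-\kappa s)}{\Phi(t)}\,ds
\]
increases, since $\Phi$ is increasing and logconcave. Thus $e_1$ has positive derivative along the curve. The common zero of $e_1,e_2$ is therefore unique and has nonzero Jacobian. So the Hessian of $L$ is nondegenerate on $\{y_1=y_2\}$. By symmetry the direction $(1,-1,0)$ is an eigenvector, and its eigenvalue is at most $-1$.
\end{proof}

From now on $\rho$ refers to the maximizer, $y_*=(\rho,\rho)$, and $t_*$ is the value of $t_1=t_2$ there. To obtain uniformity in $\alpha$ we use the coordinates
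\[
z=\bigl(\rho(y_1-\rho),\,\rho(y_2-\rho),\,w-w_*\bigr).
\]

\begin{lemma}\label{lem:uniform}
For all $\alpha\ge2$ we have $\rho\ge c$, $-1+c\le w_*<0$ and $\alpha\phi(\rho)\asymp\rho$. In the coordinates $z$, the derivatives of $L$ of orders one to three are at most $C$ for $|z|\le c$, and everywhere
\begin{equation}\label{eq:decay}
L-L_*\le-c\min(1,|z|^2),\qquad L-L_*\le C-c|z|+\log\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $\alpha$ this follows by compactness from Lemma~\ref{lem:unique} and $L\le\log\sigma-|y|^2/2$.

Let $\alpha\to\infty$. By \eqref{eq:crit}, $\rho\ge(\alpha-2)\phi(\rho)/2$ and $\kappa>1$ at the maximizer. Hence $\rho\to\infty$, $w_*\to0$ and $\alpha\phi(\rho)\sim\rho$. Suppose that $z_1,z_2$ are bounded and $w$ stays in a compact subset of $(-1,1)$. Then $t_j=\kappa\rho+O(1/\rho)$ and
\[
\psi_0-\Phi(y_1)\Phi(y_2)=\int_0^w\varphi_s(y)\,ds,\qquad\varphi_s(y)=O(e^{-\rho^2/(1+s)}).
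\]
It follows that
\begin{equation}\label{eq:decouple}
L=\log\sigma+\sum_{j=1}^2\log\bigl(\phi(y_j)\Phi(y_j)^{\alpha-2}\bigr)+O\bigl(\rho^Ce^{-\min(1,\kappa^2)\rho^2/2}\bigr),
\end{equation}
with the same error bound for three derivatives. So $L-L_*$ converges locally in $C^3$ to $\log\sigma+\sum_{j\le2}(1-z_j-e^{-z_j})$. This limit has a unique, nondegenerate maximum at $0$.

It remains to prove the second bound in \eqref{eq:decay}, which reduces the first to a compact set. Since $\psi_0^2\le\Phi(y_1)\Phi(y_2)$,
\[
L-L_*\le\log\sigma+\sum_{j=1}^2\Bigl(\log\phi(y_j)+\frac{\alpha-2}2\log\Phi(y_j)-\frac{L_*}2\Bigr).
\]
The $j$th summand is concave in $z_j$ and converges to $1-z_j-e^{-z_j}/2$. It is therefore at most $C-c|z_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Apply Proposition~\ref{prop:rice} with $k=0$ to each of the $M$ ordered pairs of disjoint $d$-sets $S_1,S_2$. Let $F$ indicate that all points satisfy $\eta_j\cdot x\le y_j$. A point of $S_j$ contributes the factor $\psi_j$, and its projection to the plane of the normals has law $\nu_j$. Any other point contributes $\psi_0$, and its projection has law $\nu_0$.

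Let $\zeta\in\RR^d$ list the coordinates of $S_j$ along its ray, and let $\bar\zeta$ be their average. By \eqref{eq:split} with $A_{S_j}=[\ones,\zeta]$,
\[
\EE\Delta(S_j)=\sqrt d\,D_{d-1}\,s(t_j),\qquad s(t_j):=\EE|\zeta-\bar\zeta\ones|\,/\,\EE\chi_{d-1}.
\]
The two determinants are independent, so \eqref{eq:omega} gives the exact formula
\begin{equation}\label{eq:exact}
2\,\EE N=4d(2\pi)^{d-1}M\int q_d(w)\,(\psi_1\psi_2)^d\psi_0^{n-2d}\,s(t_1)s(t_2)\,dy\,dw .
\end{equation}
We have $s\le C$ by Cauchy--Schwarz. Also $s(t)\to\sqrt{V(t)}$ uniformly for $t\ge0$, because the fourth moments are bounded there.

The integrand equals $c_d\sigma^{-3}e^{dL}s(t_1)s(t_2)$. Use the second bound of \eqref{eq:decay} on three of the $d$ factors $e^L$, and the first bound on the others. This shows that $|z|>d^{-2/5}$ contributes negligibly. For $|z|\le d^{-2/5}$, the cubic Taylor error in $dL$ is $o(1)$. Hence the integral is asymptotic to
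\[
\sqrt{d/2\pi}\,(1-w_*^2)^{-3/2}\,V(t_*)\,e^{dL_*}(2\pi/d)^{3/2}(\det H)^{-1/2}.
\]
Finally, $V(t_*)=1/(1-w_*)$ by \eqref{eq:crit}.
\end{proof}

\section{Concentration}\label{sec:lln}

\begin{theorem}\label{thm:lln}
As $d\to\infty$,
\[
\sup_{n\ge2d}\ \EE\Bigl|\frac N{\EE N}-1\Bigr|\to0 .
\]
In particular, the formula of Theorem~\ref{thm:mean} holds for $N$ itself, in probability.
\end{theorem}

For $n\le d^{10}$ we condition on one estranged pair and count the others. This needs three lemmas. For larger $n$ almost all pairs of facets are estranged, and a shorter argument applies.

Let $y^w$ be the maximizer of $L(\cdot,w)$, which lies on the diagonal. For $v\in\RR^2$ put
\[
\Psi_{y,w}(v)=\sum_{j=0}^2p_j\frac{\psi_j(v,w)}{\psi_j(y,w)},\qquad\Psi_w=\Psi_{y^w,w}.
\]
Then $\Psi_w(y^w)=1$ and $\nabla\Psi_w(y^w)=\delta\nabla_yL(y^w,w)=0$.

\begin{lemma}\label{lem:wedge}
\textup{(a)} Every point of $\RR^2$ is joined to $y^w$ by a path along which $\Psi_w$ does not decrease. In particular $\Psi_w\le1$.

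\textup{(b)} We have $\nabla^2\Psi_{w_*}(y_*)=-\delta\Sigma_{w_*}^{-1}$. The law $\sum_jp_j\nu_j(y_*,w_*)$ has mean $0$ and covariance $(1-\delta)I$.
\end{lemma}

\begin{proof}
(a) Write $\Psi_w=k_0\psi_0+k_1(\psi_1+\psi_2)$ with $k_0\ge0$ and $k_1>0$. Each level set of $\psi_0$ is a curve parametrized by $v_1-v_2\in\RR$, with tangent $(\psi_2,-\psi_1)$. By \eqref{eq:der} and $v_1-v_2=\kappa(t_2-t_1)$,
\[
(\psi_2\partial_1-\psi_1\partial_2)(\psi_1+\psi_2)=\kappa\psi_1\psi_2\bigl[(t_1+\lambda(t_1))-(t_2+\lambda(t_2))\bigr].
\]
Since $t+\lambda(t)$ is increasing, this has the sign of $v_2-v_1$. So $\Psi_w$ increases as we follow the level curve to the diagonal. On the diagonal,
\[
\frac{d}{ds}\Psi_w(s,s)=2\psi_1\Bigl(k_0+k_1\frac d{ds}\log\bigl(\phi(s)\Phi(\kappa s)\bigr)\Bigr).
\]
The bracket is decreasing and vanishes at $y^w$. So we may continue along the diagonal to $y^w$.

(b) Write $\Psi=\Psi_{w_*}$ and $w=w_*$, and evaluate at $y_*$. As $\partial_w\psi_j=\partial_1\partial_2\psi_j$, the equation $\partial_wL=0$ says that $\partial_1\partial_2\Psi=\delta w/\sigma^2$. By \eqref{eq:der}, the operator $\partial_1^2+w\partial_1\partial_2+y_1\partial_1$ annihilates $\psi_0$ and $\psi_2$ and sends $\psi_1$ to $-\psi_1$. Hence $\partial_1^2\Psi=-\delta/\sigma^2$, and likewise for $\partial_2^2\Psi$. The moments follow by differentiating at $v=0$ the identity
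\begin{equation}\label{eq:mgf}
\psi_j(y+v,w)/\psi_j(y,w)=\EE_{\nu_j(y,w)}\exp\bigl(-v^T\Sigma_w^{-1}\xi-\tfrac12v^T\Sigma_w^{-1}v\bigr)
\end{equation}
and averaging with weights $p_j$.
\end{proof}

Call $\tau\in\{0,1,2\}^n$ \emph{balanced} if it has $d$ ones and $d$ twos. Independent labels with law $(p_0,p_1,p_2)$ are balanced with probability $P_0=M\prod_jp_j^{np_j}\ge c/d$.

\begin{lemma}\label{lem:count}
If the labels $\tau_i$ are independent and $\PP(\tau_i=j)=p_j(1+o(1))$ uniformly, then $\tau$ is balanced with probability at most $(1+o(1))P_0$.
\end{lemma}

\begin{proof}
Consider a sum of independent Bernoulli variables with variance $s^2\to\infty$. By Fourier inversion its atoms are at most $\frac1{2\pi}\int_{-\pi}^\pi e^{-s^2(1-\cos\theta)}d\theta\sim(2\pi s^2)^{-1/2}$. A binomial variable attains this asymptotically at its mean. Apply this to the number of ones, given the set of zeros. If $n-2d\to\infty$, apply it also to the number of zeros. If $n-2d$ is constant, the number of zeros has the same Poisson limit under both laws.
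\end{proof}

\begin{lemma}\label{lem:det}
Let $S_1,\dots,S_4$ be $d$-sets with $S_1\cap S_2=S_3\cap S_4=\emptyset$ and $|S_j\cap S_l|\le(\delta+o(1))d$ for $j\le2<l$. Let $U\subseteq\RR^n$ be a subspace of dimension at most $5$ such that each $E_j=\RR^{S_j}\cap U^\perp$ has dimension $k=d-4$. If $G$ is $n\times k$ standard Gaussian, then
\[
\EE\prod_{j=1}^4J_G(E_j)\le(1-\delta)^{-2}+o(1).
\]
\end{lemma}

\begin{proof}
The sets cut their union into four shared cells $S_j\cap S_l$ and four private cells. For a cell $B$ put $A_B=\RR^B\cap U^\perp$, and let $F_j=\bigoplus_{B\subseteq S_j}A_B$. The orthogonal complement $R_j$ of $F_j$ in $E_j$ has dimension at most $11$ and is orthogonal to every $A_B$.

We first replace $E_j$ by $F_j$. Write $J_G(E_j)=J_G(F_j)r_j$. Here $r_j$ is the normalized absolute determinant of $G^T|_{R_j}$ followed by the projection $P_j$ onto $K_j=(G^TF_j)^\perp$. Condition on all the restrictions $G^T|_{A_B}$. The four matrices defining the $r_j$ are then standard Gaussian of bounded size, and jointly Gaussian with cross-covariances at most $\|P_jP_l\|$. So the conditional mean of $r_1r_2r_3r_4$ is bounded, and it is $1+o(1)$ if $\|P_jP_l\|\le d^{-1/4}$ for all $j\ne l$.

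Given the image of their common cell, if there is one, $K_j$ and $K_l$ are independent uniform subspaces of a space of dimension at least $d/3$. The condition on $\|P_jP_l\|$ thus fails with probability at most $Ce^{-c\sqrt d}$. The $J_G(F_j)$ have polynomial moments, so this event is negligible.

It remains to bound $\EE\prod_jJ_G(F_j)$. Integrating out the private cells simply removes them from the $F_j$. If $A,A'$ are the two shared summands of $F_j$, then
\[
J_G(A\oplus A')=J_G(A)J_G(A')\,T_j(G^TA,G^TA'),
\]
where $T_j$ is a rotation invariant kernel on two Grassmannians with mean one in each variable. The volume and the span of a Gaussian frame are independent. Viewing the kernels as operators, oriented around the cycle of shared cells, we get
\[
\EE\prod_jJ_G(F_j)=\tr(T_1T_3T_2T_4)\prod_{B\text{ shared}}\EE J_G(A_B)^2 .
\]
By \eqref{eq:J} the last product is at most $(1-\delta)^{-2}+o(1)$, and $\|T_j\|_{HS}^2\le C\sqrt d$.

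Let $T_j^\circ$ have kernel $T_j-1$. Each of its singular subspaces with nonzero singular value is a representation of $SO(k)$ orthogonal to the constants. For large $k$, the only nontrivial irreducible representation of $SO(k)$ of dimension less than $\binom k2$ is the standard one, by Weyl's dimension formula. That representation does not occur on a Grassmannian, since the stabilizer of a subspace fixes no nonzero vector. Hence $\binom k2\|T_j^\circ\|_{op}^2\le C\sqrt d$, and
\[
|\tr(T_1T_3T_2T_4)-1|\le\|T_1^\circ\|_{op}\|T_3^\circ\|_{op}\|T_2^\circ\|_{HS}\|T_4^\circ\|_{HS}\le C/d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
If $n\le d^{10}$, then $Y=N/\EE N\to1$ in $L^1$.
\end{lemma}

\begin{proof}
Fix disjoint $d$-sets $S_1,S_2$, and let $\PP^*$ be the law conditioned on both being facets. By symmetry $\EE^*\min(Y,3)=\EE[Y\min(Y,3)]$. For $x\ge0$ we have $x\min(x,3)-2x+1\ge\min(|x-1|,|x-1|^2)$. So it suffices to prove
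\begin{equation}\label{eq:goal}
\EE^*\min(Y,3)\le1+o(1).
\end{equation}
Put $\eps=d^{-2/5}$, and let $\tO$ hide powers of $\log d$.

\paragraph{Local estimates.}
By Lemma~\ref{lem:uniform}, $\rho=O(\sqrt{\log d})$. Within distance $1/\log d$ of $(y_*,w_*)$ we have $\psi_0\ge c$ and $\psi_1,\psi_2\asymp\phi(\rho)=\tO(\delta)$. There the derivatives of $\psi_j$ of orders one to three are $\tO(\psi_j)$, and those of $\psi_0$ are $\tO(\delta)$. So the derivatives of $\Psi_{y,w}(v)$ of these orders, in all variables, are $\tO(\delta)$. By \eqref{eq:mgf}, the first two moments of the $\nu_j$ are $\tO(1)$-Lipschitz in $(y,w)$.

Let $|w-w_*|\le\eps$. Then $L(y^w,w)\ge L(y_*,w)\ge L_*-C\eps^2$, so $|y^w-y_*|\le C\eps$ by \eqref{eq:decay}. By Lemma~\ref{lem:wedge}(b), $\nabla^2\Psi_w\preceq-\delta I/4$ on a ball of radius $r_0=(\log d)^{-C}$ about $y^w$. Part (a) then gives, for all $v\in\RR^2$,
\begin{equation}\label{eq:gap}
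\Psi_w(v)\le1-\tfrac\delta8\min(|v-y^w|^2,r_0^2).
\end{equation}

\paragraph{The conditioned points.}
Rotate so that the normals of $S_1,S_2$ span the first two coordinates, and write $X_i=(a_i,g_i)\in\RR^2\times\RR^{d-2}$. Let $a$ and $G$ be the matrices with these rows. The derivation of \eqref{eq:exact} describes $\PP^*$ as follows.

The parameters of the pair satisfy $|z|\le\eps$ with probability $1-o(1)$. Given such parameters, $a$ has a density with respect to the product of the corresponding $\nu_j$. This density is proportional to the product of the two lengths $|\zeta-\bar\zeta\ones|$, and so is bounded in $L^2$. Given $a$, the matrix $G$ has density
\[
W=\prod_{j=1}^2J_G\bigl(\RR^{S_j}\cap[\ones,a]^\perp\bigr)
\]
with respect to the standard Gaussian law.

With probability $1-o(1)$ we have $\max|a_i|=O(\sqrt{\log d})$. By Lemma~\ref{lem:wedge}(b) and Chebyshev's inequality, the empirical covariance of the $a_i$ is $(1-\delta)I+o(1)$ in probability. An affine change of the first two coordinates affects neither $N$ nor $W$. So in proving \eqref{eq:goal} we may fix $a$ with
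\begin{equation}\label{eq:white}
\sum_ia_i=0,\qquad\sum_ia_ia_i^T=nI,\qquad\max_i|a_i|\le\log d .
\end{equation}
Let $\EE_a$ denote expectation over a standard Gaussian $G$. All estimates below are uniform in $a$.

Let $(S_3,S_4)$ be any ordered estranged pair. Call it \emph{degenerate} if one of its facets is $S_1$ or $S_2$. Almost surely these are the only collinear $d$-sets among the $a_i$. So the halfspaces of a nondegenerate pair can be written as
\[
\eta_j\cdot g\le y_j+u_j\cdot a,\qquad|\eta_j|=1,\quad j=1,2.
\]
The $\eta_j$ are almost surely linearly independent. Otherwise $G$ would map a nonzero vector into a fixed subspace of codimension at least $2d-6\ge d-2$.

Let $w=\eta_1\cdot\eta_2$, let $u$ be the matrix with rows $u_j$, and put $v_i=y+ua_i$. Call the pair \emph{central} if $|w-w_*|\le\eps$ and $|y-y^w|^2+\|u\|_{HS}^2\le\eps^2$. Write $2N=N_1+N_2+N_3$, counting the central, the other nondegenerate, and the degenerate pairs.

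For $F\in\{1,W\}$, Proposition~\ref{prop:rice} expresses $\EE_a[FN_1]$ and $\EE_a[FN_2]$ as
\begin{equation}\label{eq:second}
\omega_{d-2}^2\int q_{d-2}(w)\sum_{\tau\text{ balanced}}\prod_i\psi_{\tau_i}(v_i,w)\ \EE_\tau[F\Delta(S_3)\Delta(S_4)]\,dy\,du\,dw
\end{equation}
over the corresponding regions. Here $S_3,S_4$ are the sets with labels $1,2$. Under $\EE_\tau$ we have $G=[b,G']$, where the rows $b_i\sim\nu_{\tau_i}(v_i,w)$ are independent and $G'$ is an independent $n\times(d-4)$ standard Gaussian matrix. From here on $\zeta_i$ is the ray coordinate of $b_i$.

\paragraph{Central pairs.}
Let $\QQ$ choose the labels independently, with
\[
\QQ(\tau_i=j)=\frac{p_j\psi_j(v_i,w)}{\psi_j(y,w)\Psi_{y,w}(v_i)}=p_j(1+\tO(\eps)),
\]
and then choose $G$ as above. For $F=W$, the sum in \eqref{eq:second} equals
\begin{equation}\label{eq:tilt}
\frac M{P_0}(\psi_1\psi_2)^d\psi_0^{n-2d}\prod_i\Psi_{y,w}(v_i)\cdot\EE_\QQ[W\Delta(S_3)\Delta(S_4);\ \tau\text{ balanced}],
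\end{equation}
with the $\psi_j$ evaluated at $(y,w)$. Expand $\Psi_{y,w}$ at $y$. The linear terms cancel by \eqref{eq:white}, and Lemma~\ref{lem:wedge}(b) gives
\[
\prod_i\Psi_{y,w}(v_i)\le\exp\sum_i\bigl(\Psi_{y,w}(v_i)-1\bigr)=\exp\Bigl(-\frac d2\tr(u^T\Sigma_{w_*}^{-1}u)+\tO(d\eps^3)\Bigr).
\]
The integral of this over $u$ is at most $(1+o(1))(2\pi/d)^2(1-w_*^2)$.

For $j\le2<l$, consider the estimates
\begin{gather*}
|S_j\cap S_l|=\delta d+o(d),\qquad\tfrac12\sum_{i\in S_j}|b_i|^2=(1-\delta)d+o(d),\\
\tfrac12\sum_{i\in S_l}|a_i|^2=d+o(d),\qquad\sum_{i\in S_l}(\zeta_i+\lambda(t_*))^2=V(t_*)d+o(d).
\end{gather*}
Under $\QQ$, each left side is a sum of independent terms with the stated mean, by \eqref{eq:white} and Lemma~\ref{lem:wedge}(b). Bernstein's inequality applies with variance parameter $\tO(d)$ and scale $\tO(1)$. So the estimates hold outside an event of probability $e^{-d^{1/4}}$. For balanced $\tau$, the variable $W\Delta(S_3)\Delta(S_4)/D_{d-4}^2$ has second moment $d^{O(1)}$, so this event is negligible in \eqref{eq:tilt}.

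Let $U$ be the column span of $[\ones,a,b]$, and let $E_j=\RR^{S_j}\cap U^\perp$. Each $E_j$ has dimension $d-4$ unless $W\Delta(S_3)\Delta(S_4)=0$. When the estimates hold, \eqref{eq:split}, Hadamard's inequality and $D_{d-2}=(d-3)D_{d-4}$ give
\begin{align*}
W&\le(1+o(1))(1-\delta)^2J_{G'}(E_1)J_{G'}(E_2),\\
\Delta(S_l)&\le(1+o(1))\,d^2\sqrt{V(t_*)}\,D_{d-4}J_{G'}(E_l).
\end{align*}
The factor $(1-\delta)^2$ cancels the factor in Lemma~\ref{lem:det}. With Lemma~\ref{lem:count}, the expectation in \eqref{eq:tilt} is therefore at most $(1+o(1))P_0\,d^4V(t_*)D_{d-4}^2$. In the central region,
\[
\omega_{d-2}^2D_{d-4}^2\,d^4(2\pi/d)^2\sim4d(2\pi)^{d-1},\qquad q_{d-2}(w)(1-w_*^2)\sim q_d(w).
\]
Comparison with \eqref{eq:exact} now yields
\begin{equation}\label{eq:central}
\EE_a[WN_1]\le(1+o(1))\,2\,\EE N .
\end{equation}

\paragraph{Other nondegenerate pairs.}
Take $F=1$. The two determinants are independent. By \eqref{eq:split}, Cauchy--Binet and expansion along the column $\zeta$,
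\[
\EE_\tau\Delta(S_l)\le D_{d-4}\sum_{T,i}|\det[\ones,a]_T|\ \EE_\tau|\zeta_i|,
\]
summed over triples $T\subset S_l$ and $i\in S_l\setminus T$. Fix these eight indices, in at most $n^8$ ways. For a single index $i$ use $\psi_j(v_i,w)\EE_\tau|\zeta_i|\le1$. For the indices of a triple use $\psi_j(v_i,w)\le\phi(y_j+u_j\cdot a_i)$, and note that
\begin{equation}\label{eq:triple}
\int|\det[\ones,a]_T|\prod_{i\in T}\phi(y_j+u_j\cdot a_i)\,dy_j\,du_j\le1 .
\end{equation}

Let $\prod'$ run over the other $n-8$ indices. Expanding $\prod'\Psi_w(v_i)$ shows that the sum over their labels is at most
\[
\Bigl(\frac{\psi_0(y^w,w)}{p_0}\Bigr)^{n-2d}\Bigl(\frac{\psi_1(y^w,w)}\delta\Bigr)^{2d-8}{\prod}'\Psi_w(v_i)
\le\frac{CM}{P_0}\sigma^{-d}e^{dL(y^w,w)}{\prod}'\Psi_w(v_i).
\]
(The first factor is absent if $n=2d$.) Here we used $\psi_1(y^w,w)\ge c\delta$. This follows by comparing $L(y^w,w)$ with the value at $y_1=y_2=\sqrt{2\log\alpha}$, where $\psi_0\ge1-\delta$ and $\psi_1\ge c\delta$.

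By \eqref{eq:decay},
\[
q_{d-2}(w)\sigma^{-d}e^{dL(y^w,w)}\le C\sqrt d\,e^{dL_*-cd(w-w_*)^2}.
\]
If $|w-w_*|>\eps$, combine this with $\Psi_w\le1$. Otherwise $r^2:=|y-y^w|^2+\|u\|_{HS}^2>\eps^2$. By \eqref{eq:white}, the numbers $|v_i-y^w|^2$ have average $r^2$ and are at most $2r^2\log^2d$. Hence
\[
\sum_i\min(|v_i-y^w|^2,r_0^2)\ge n\min\Bigl(r^2,\frac{r_0^2}{2\log^2d}\Bigr)\ge n\eps^2,
\]
and \eqref{eq:gap} gives $\prod'\Psi_w(v_i)\le Ce^{-d\eps^2/8}$. In both cases the bound does not depend on $(y,u)$, so we may integrate using \eqref{eq:triple}. The proof of Theorem~\ref{thm:mean} gives $\EE N\asymp\rho^{-2}M(2\pi e^{L_*})^d$, and we conclude that
\begin{equation}\label{eq:far}
\EE_aN_2\le d^{O(1)}e^{-cd^{1/5}}\,\EE N .
\end{equation}

\paragraph{Degenerate pairs.}
By symmetry it suffices to count the facets other than $S_2$ that are disjoint from $S_1$. Apply Proposition~\ref{prop:rice} with $r=1$ to the $n-d$ points outside $S_1$. With $v_i=y+u\cdot a_i\in\RR$, the expected number is at most
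\[
\omega_{d-2}D_{d-3}\int\sum_S\vol([\ones,a]_S)\prod_{i\in S}\phi(v_i)\prod_{i\notin S\cup S_1}\Phi(v_i)\,dy\,du .
\]
Let $\gamma(s)=\max_x(s\log\Phi(x)-x^2/2)$, and let $x_0$ attain $\gamma(\alpha-2)$. As before $\phi(x_0)\ge c\delta$. The function
\[
\frac d{n-d}\,\frac{\phi(x)}{\phi(x_0)}+\frac{n-2d}{n-d}\,\frac{\Phi(x)}{\Phi(x_0)}
\]
is at most $1$, since its derivative is a positive multiple of $(x_0-x)\phi(x)$. Use it in place of $\Psi_w$ in the preceding argument, with one triple. This gives
\[
\EE_aN_3\le4+d^{O(1)}\tbinom{n-d}de^{d\gamma(\alpha-2)}.
\]
On the other hand, taking $w=0$ in $L$ gives
\[
\EE N\ge d^{-1}\tbinom{n-d}d\tbinom nde^{2d\gamma(\alpha-1)}.
\]
If $\Phi(x)=1-\delta$, then $x\ge0$ and $e^{-x^2/2}\ge2\delta$. So
\[
\tbinom nde^{d\gamma(\alpha-1)}\ge\tbinom nd(1-\delta)^{n-d}(2\delta)^d\ge2^d/(n+1).
\]
By convexity, $\gamma(\alpha-1)-\gamma(\alpha-2)\ge\gamma(1)-\gamma(0)=\gamma(1)>-\log2$. Also $\binom{n-d}de^{d\gamma(\alpha-2)}\ge1/(n+1)$. Indeed, $\gamma(s)\ge s\log s-(s+1)\log(s+1)$ for all $s\ge0$, as one sees by taking $x=0$ for $s\le1$ and $\Phi(x)=s/(s+1)$ for $s\ge1$. Together these bounds give $\EE_aN_3\le e^{-cd}\,\EE N$.

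\paragraph{Conclusion.}
We have $\EE_aW^2\le Cd$ by \eqref{eq:J}. By \eqref{eq:far}, the bound on $N_3$, Markov's inequality and Cauchy--Schwarz, $\PP^*(N_2+N_3>\EE N/d\mid a)\to0$. Together with \eqref{eq:central}, this proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:large}
If $n\ge d^{10}$, then $N/\EE N\to1$ in $L^1$.
\end{lemma}

\begin{proof}
Now $\rho\to\infty$. On $I=[\rho-1/\rho,\rho+1/\rho]$ we have $n\phi\asymp d\rho$ and $n(1-\Phi)\asymp d$. Let $f$ count the facets whose halfspace $\eta\cdot x\le y$ has $y\in I$. Proposition~\ref{prop:rice} gives
\[
\mu:=\EE f=2\sqrt d\,(2\pi)^{(d-1)/2}\tbinom nd\int_I\phi^d\Phi^{n-d}.
\]
Put $\Pi(y)=d!^{-2}\prod_{j\le2}(n\phi(y_j))^d\Phi(y_j)^n$, so that $\Pi\ge(c\rho)^{2d}$ on $I^2$. The integral in \eqref{eq:exact} concentrates on $I^2\times[-\frac13,\frac13]$. There $s(t_j)\to1$, and the error in \eqref{eq:decouple} is $O(\alpha^{-1/3})=O(d^{-3})$. As $d^2/n\to0$, we obtain
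\begin{equation}\label{eq:mu}
2\,\EE N\sim4d(2\pi)^{d-1}\int_{I^2}\Pi\sim\mu^2\to\infty .
\end{equation}

Let $Z$ count the ordered pairs of distinct facets of this kind that share a vertex. We claim that $\EE Z=o(\mu^2)$. Since $f^2\le2N+Z+f$, the claim and \eqref{eq:mu} give $f/\mu\to1$ in $L^2$. The same inequality then gives $N/\EE N\ge1-o(1)$ in probability. A nonnegative variable of mean one with this property tends to $1$ in $L^1$.

To prove the claim, apply Proposition~\ref{prop:rice} to two sets with $k$ common points, $1\le k<d$. Each common point contributes $\varphi_w(y)$ and has ray coordinates $t_1,t_2$. By \eqref{eq:omega}, \eqref{eq:J} and \eqref{eq:split}, $\omega_d^2\,\EE[\Delta(S_1)\Delta(S_2)]\le Cd^{3/2}(2\pi)^dR$, where $R=(1+|t_1|)(1+|t_2|)$. Therefore
\[
\frac{\EE Z}{\mu^2}\le\frac{Cd}{\int_{I^2}\Pi}\sum_{k=1}^{d-1}\int_{-1}^1\int_{I^2}
\underbrace{\frac{(n\varphi_w)^k(n^2\phi(y_1)\phi(y_2))^{d-k}}{k!\,(d-k)!^2}\,\psi_0^{n-2d}}_{Q_k}\,R\,\sigma^{d-3}\,dy\,dw .
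\]

\paragraph{The range $w\le1-1/\rho$.}
Let $r=\rho-1/\rho$ and $\theta=\rho\,\sigma^{-1}e^{-\kappa^2r^2/2}$. Considering $\xi_1+\xi_2$ shows that $\sigma\varphi_w(y)$ and $\PP(\xi_1>y_1,\xi_2>y_2)$ are at most $e^{-(1+\kappa^2)r^2/2}$. Hence
\[
n\varphi_w\le Cd\theta,\qquad\psi_0^{n-2d}\le Ce^{Cd\theta}\Phi(y_1)^n\Phi(y_2)^n .
\]
Thus $Q_k\le C\,\Pi\,e^{Cd\theta}(Cd\theta)^k/k!$. As $R\le C\rho^2/\sigma^2$, this range contributes at most
\[
Cd^2\int\rho^2\theta\,e^{Cd\theta}\sigma^{d-5}\,dw .
\]
Note that $2/\sigma=\kappa+1/\kappa$. For $w\le1/3$ we have $\kappa^2\ge1/2$, so $\rho^2\theta\le\alpha^{-1/3}\le d^{-3}$. For $1/3\le w\le1-1/\rho$ we have $\kappa^2\ge1/(2\rho)$, so $\rho^2\theta=o(1)$, while $\sigma^2\le8/9$. Both parts tend to zero.

\paragraph{The range $w>1-1/\rho$.}
Here $\sigma^2\le2/\rho$. Use $\psi_0\le1$, and bound $k-1$ of the factors $n\varphi_w$ by $Cd\rho/\sigma$. For the last factor, $\varphi_w\,dy_2=\phi(y_1)\phi(t_1)\,dt_1$ and $t_2=\sigma y_1-wt_1$ give $\int_{I^2}n\varphi_wR\,dy\le Cd\rho$. So the $k$th integral is at most
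\[
C^d\rho^{2d-k}\int_0^{\sqrt{2/\rho}}\sigma^{d-k-1}d\sigma\le C^d\rho^{3d/2}.
\]
This range therefore contributes at most $C^d\rho^{2-d/2}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Every subsequence of $n(d)$ has a further subsequence to which Lemma~\ref{lem:small} or Lemma~\ref{lem:large} applies.
\end{proof}

\section{Maximum number of estranged pairs}\label{sec:max}

Let $\est(d)$ be the maximum number of unordered estranged pairs of a simplicial $d$-polytope with $2d$ vertices.

Let $P,P'$ be simple $m$-polytopes, each with $2m$ facets labelled $1,\dots,2m$. A vertex of $P$ and a vertex of $P'$ are \emph{complementary} if their label sets are disjoint. Let $B(m)$ be the maximum number of complementary pairs. Apart from one artificial pair, complementary pairs are the Nash equilibria of a nondegenerate $m\times m$ bimatrix game \cite{vS}.

\begin{theorem}\label{thm:max}
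We have $\est(d)>2^{d-1}$ for every $d\ge121$. Moreover,
\[
\lim_{d\to\infty}\est(d)^{1/d}=\lim_{m\to\infty}B(m)^{1/m}\in\bigl[\,1+\sqrt2,\ \sqrt{27/4}\,\bigr].
\]
\end{theorem}

The proof builds one polytope that looks like a power of $P$ near some vertices and like a power of $P'$ near others. Separating scales in this way is familiar from deformed products \cite{AZ}.

\begin{lemma}\label{lem:glue}
For all $m,k\ge1$ we have $\est((k+1)m+1)\ge B(m)^k$.
\end{lemma}

\begin{proof}
Let $P=\{x:Ax\le b\}$ and $P'=\{x:A'x\le b'\}$ attain $B(m)$, and translate both into the open positive orthant. Put $d=(k+1)m+1$ and let $\eps>0$ be small. The variables $x_0,\dots,x_k\in\RR^m$ and $s,s'\in\RR$ have $d+1$ coordinates in total. Consider the $2d$ homogeneous inequalities
\begin{gather*}
s\ge0,\qquad s'\ge0,\qquad x_0\ge0,\qquad x_k\ge0,\\
Ax_j+A'x_{j-1}\le s\,\eps^{-j}b+s'\eps^jb'\qquad(j=1,\dots,k).
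\end{gather*}
Choose any sequence of complementary pairs $(v_j,v_j')$, $j=1,\dots,k$, with label sets $I_j$ and $I_j^c$. We construct two solutions.

For the first, set $s=1$, $s'=0$ and $x_j=\eps^{-j}z_j$ with $z_0=0$. Block $j$ becomes $Az_j+\eps A'z_{j-1}\le b$. Determine $z_1,\dots,z_k$ in this order by requiring equality in the rows $I_j$. As $\eps\to0$ we have $z_j\to v_j$. So for small $\eps$ the other rows are strict and $x_k>0$.

For the second, set $s=0$, $s'=1$ and $x_{j-1}=\eps^jz_j'$ with $z'_{k+1}=0$. Block $j$ becomes $A'z_j'+\eps Az_{j+1}'\le b'$. Determine $z_k',\dots,z_1'$ in this order by equality in the rows $I_j^c$. Then $z_j'\to v_j'$, so the other rows are strict and $x_0>0$.

Each solution has exactly $d$ tight inequalities. They are linearly independent, being block triangular, and the two tight sets are complementary. One $\eps$ works for all $B(m)^k$ sequences.

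Write the inequalities as $\ell_i\ge0$. All $2d$ linear forms are positive at the sum $x^*$ of two such solutions. Rescale them to be points of the $d$-dimensional affine space $\{\ell:\ell(x^*)=1\}$. Evaluation at a constructed solution vanishes on $d$ affinely independent points among them and is positive on the others. So each tight set is a simplex facet of their convex hull, and every point is a vertex.

A small generic perturbation keeps these facets and makes the polytope simplicial. Different sequences give different unordered pairs, because the facet containing the form $s'$ determines $I_1,\dots,I_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Taking a bipyramid shows that $\est(d+1)\ge2\est(d)$. With Lemma~\ref{lem:glue}, this gives $\liminf\est(d)^{1/d}\ge\sup_mB(m)^{1/m}$. Taking $P=P'$ gives $2\est(d)\le B(d)$. So both limits exist and equal this supremum. They are at most $\sqrt{27/4}$ by the Upper Bound Theorem \cite{Ziegler}.

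For the lower bound we recall von Stengel's example \cite{vS}. Let $m=2l$, and let $P$ be the polar of the cyclic $m$-polytope with $2m$ vertices. Let $P'$ be the same polytope with the labels $2i-1$ and $2i$ exchanged for every $i$. Consider the cyclic $0/1$ strings of length $2m$ with $m$ ones that are tiled by the blocks $00$, $11$ and $0110$, each starting at an odd position. By Gale's evenness condition they are label sets of vertices of $P$. Complementing a string and then exchanging the paired positions preserves this family. Counting the tilings gives
\[
B(2l)\ge\beta_l+\beta_{l-1},\qquad\beta_l=\sum_{i=0}^l\frac{(l+i)!}{i!^2(l-i)!}=(1+\sqrt2)^{2l-o(l)},
\]
where the $\beta_l$ are the central Delannoy numbers. This proves the lower bound on the limit.

In particular $B(8)\ge321+63=384$. Lemma~\ref{lem:glue} with $m=8$ and $k=14$ gives
\[
\est(121)\ge384^{14}=2^{112}(3/2)^{14}>2^{120}.
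\]
Bipyramids extend this to all larger $d$.
\end{proof}

\end{document}
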